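# Weak solutions of the planar Navier–Stokes equations with Navier slip are strong: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demmel and Wiedemann proved that the weak solution of the two-dimensional Navier–Stokes equations with Navier boundary conditions is strong whenever the initial vorticity is square integrable. We give a short proof that works directly on the weak solution. We test the equation with the Yosida approximation of the Stokes operator applied to the solution, and the smoothing error drops out of the nonlinear term exactly. The proof needs no approximate solutions, no compactness theorem of Aubin–Lions type, no pressure estimate and no theory of elliptic systems. The friction coefficient need only be Lipschitz.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected domain with smooth boundary $\Gamma$. Let $n$ be the outer unit normal, let $\tau=(-n_2,n_1)$, and define the curvature by $\partial_\tau n=\kappa\tau$. Fix $\nu>0$, $T\in(0,\infty)$ and a Lipschitz function $\alpha$ on $\Gamma$, of arbitrary sign. We consider

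$$
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u\cdot n=0,\quad Nu=0\ \text{ on }\Gamma,
$$

where $N$ is the Navier boundary operator

$$
Nv=\big((\nabla v+\nabla v^T)n\big)\cdot\tau+\alpha\,v\cdot\tau .
$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. We put $\nabla^\perp=(-\partial_2,\partial_1)$, $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$, and

$$
H=\{v\in L^2:\operatorname{div}v=0,\ v\cdot n|_\Gamma=0\},\qquad V=H\cap H^1,\qquad W=\{v\in V\cap H^2:Nv=0\}.
$$

These are closed subspaces of $L^2$, $H^1$ and $H^2$ respectively. The Biot–Savart operator is $Kh=\nabla^\perp\psi$, where $\psi\in H^1_0$ solves $\Delta\psi=h$. Set

$$
a_0(v,\varphi)=(\nabla v,\nabla\varphi)+\int_\Gamma(\alpha-\kappa)\,v\cdot\varphi,\qquad b(u,v,\varphi)=\int_\Omega(u\cdot\nabla v)\cdot\varphi .
$$

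As in [DW, K], a *weak solution* with datum $u_0\in H$ is a function $u\in C([0,T];H)\cap L^2(0,T;V)$ such that $u(0)=u_0$ and

$$
\frac{d}{dt}(u,\varphi)+\nu a_0(u,\varphi)+b(u,u,\varphi)=0\quad\text{in }\mathcal D'(0,T),\quad\text{for all }\varphi\in V. \tag{1}
$$

For each $u_0\in H$ there is exactly one weak solution [K, Theorem 6.1]. As in [DW], this classical energy-class result is what allows one to speak of *the* solution. We make no other use of it, since our argument applies to any weak solution.

**Theorem.** *Let $\omega_0\in L^2(\Omega)$, and let $u$ be the weak solution with datum $u_0=K\omega_0$. Then*

$$
u\in C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\qquad \partial_tu\in L^2(0,T;L^2(\Omega)),
$$

*and $Nu=0$ almost everywhere on $(0,T)\times\Gamma$.*

For $\alpha\in C^2(\Gamma)$ this is Theorem 1.1 of Demmel and Wiedemann [DW], whose part (i) is the weak formulation (1). Their application to the inviscid limit is a separate statement, which we do not discuss.

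### 1.2. Previous work

Clopeau, Mikelić and Robert [CMR] constructed strong solutions for $\alpha\ge0$ and *compatible* data, that is, $u_0\in W$ with bounded vorticity. Lopes Filho, Nussenzveig Lopes and Planas [LNP] approximated general data by compatible data and propagated $L^p$ bounds on the vorticity for $p>2$. Kelliher [K] extended these results to $\alpha$ of either sign and to multiply connected domains. Shao, Simonett and Wilke [SSW] treat constant $\alpha\ge 0$ on manifolds with boundary.

The proof of the theorem in [DW], on which the sequel [D] relies, has five stages:

1. Approximate the datum by compatible data, using [LNP].
2. Take the strong solutions of [CMR] and improve the regularity of their vorticity.
3. Derive an enstrophy balance for a shifted vorticity, and close it with a pressure estimate.
4. Verify the Agmon–Douglis–Nirenberg conditions for the vector Laplacian with Navier conditions, to obtain an $H^2$ bound.
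5. Pass to the limit by the Aubin–Lions lemma, and identify the limit by uniqueness.

A second proof can be assembled on the model of the no-slip case [T, Ch. III, Theorem 3.10]. One starts from $H^2$ regularity for the Stokes system with slip and builds a basis of eigenfunctions. One then solves and estimates the Galerkin systems, passes to the limit by compactness, and invokes uniqueness. For the Stokes theory see [CMR] in the plane and [SS, AACG] in three dimensions. Operator-theoretic constructions of strong solutions in three dimensions are given in [B, MO, AEG].

### 1.3. What is new

Both routes construct a regular solution by approximation and then identify it with the weak one. We remove this construction altogether.

Let $A$ be the Stokes operator, shifted to be positive. Formally one wants to test (1) with $Au$, which is not admissible. Instead, put

$$
v=(1+\varepsilon A)^{-1}u,\qquad w=Av,\qquad\text{so that}\qquad u=v+\varepsilon w .
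$$

The field $w=(u-v)/\varepsilon$ is an admissible test function. The smoothing error $u-v$ is a multiple of $w$, and $b(u,w,w)=0$. Therefore

$$
b(u,u,w)=b(u,v,w).
$$

The derivative now falls on the regular field $v$, and one application of Gronwall's inequality gives bounds uniform in $\varepsilon$. No limit is taken in a nonlinear term. The required $H^2$ estimate for $A$ is proved in Section 3 by a short duality argument, using only the scalar Dirichlet problem.

Two ideas are borrowed. Smoothing weak Navier–Stokes solutions by Yosida approximation is a method of Sohr; see [S]. Reading the Navier condition as a Dirichlet condition for the vorticity, and obtaining regularity from scalar problems, goes back to [CMR]. The statement of the lemma in Section 3 is not new either. Our contribution is the direct proof of the theorem through the cancellation above.

## 2. Preliminaries

Constants $C$ depend only on $\Omega$ and $\alpha$.

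### 2.1. Textbook facts

**Inequalities.** The Ladyzhenskaya and trace inequalities state that

$$
\|v\|_{L^4}^2+\|v\|_{L^2(\Gamma)}^2\le C\|v\|\,\|v\|_{H^1}\qquad(v\in H^1). \tag{2}
$$

By (2) and Young's inequality we can fix $\lambda>0$ such that

$$
a(v,\varphi):=a_0(v,\varphi)+\lambda(v,\varphi)\quad\text{satisfies}\quad a(v,v)\ge\tfrac12\|v\|_{H^1}^2 .
$$

Thus $a$ is an equivalent inner product on $V$.

**Integration by parts.** For $u,v,\varphi\in V$ we have $b(u,v,\varphi)=-b(u,\varphi,v)$, and hence $b(u,\varphi,\varphi)=0$. For a scalar $\zeta\in H^1$,

$$
(\zeta,\operatorname{curl}\varphi)=-(\nabla^\perp\zeta,\varphi)+\int_\Gamma\zeta\,\varphi\cdot\tau . \tag{3}
$$

**The scalar Dirichlet problem.** By [E, §6.3.2], $K$ maps $L^2$ into $V$, and

$$
\operatorname{curl}Kh=h,\qquad \|Kh\|_{H^{k+1}}\le C\|h\|_{H^k}\quad(k=0,1). \tag{4}
$$

Every $v\in V$ equals $K\operatorname{curl}v$. Indeed, the difference is curl-free, hence a gradient because $\Omega$ is simply connected, and a gradient in $H$ is zero. In particular, $V\cap H^2$ is dense in $V$ by (4).

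**Time derivatives.** Since $V$ is dense in $H$, we have $V\subset H\subset V'$. We use two standard lemmas.

- **(T1)** If $z\in L^2(0,T;V)$ and $z'\in L^2(0,T;V')$, then $\|z\|^2$ is absolutely continuous, with derivative $2\langle z',z\rangle$ [T, Ch. III, Lemma 1.2].
- **(T2)** If $z\in L^2(0,T;H^2)$ and $z'\in L^2(0,T;L^2)$, then $z\in C([0,T];H^1)$ [E, §5.9.2, Theorem 4].

### 2.2. The boundary condition in terms of vorticity

We recall a computation from [CMR, K]. Put $\gamma=2\kappa-\alpha$ and let $v\in V\cap H^2$. On $\Gamma$,

$$
Nv=\partial_nv\cdot\tau+\partial_\tau v\cdot n+\alpha\, v\cdot\tau,\qquad \operatorname{curl}v=\partial_nv\cdot\tau-\partial_\tau v\cdot n .
$$

Differentiating $v\cdot n=0$ along $\Gamma$ gives $\partial_\tau v\cdot n=-\kappa\,v\cdot\tau$. Hence

$$
Nv=\partial_nv\cdot\tau+(\alpha-\kappa)\,v\cdot\tau=\operatorname{curl}v-\gamma\,v\cdot\tau . \tag{5}
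$$

For $\varphi\in V$, Green's formula and the first expression in (5) give

$$
a_0(v,\varphi)=-(\Delta v,\varphi)+\int_\Gamma (Nv)\,\varphi\cdot\tau . \tag{6}
$$

Insert $\Delta v=\nabla^\perp\operatorname{curl}v$, and use (3) and the second expression in (5). This gives

$$
a_0(v,\varphi)=(\operatorname{curl}v,\operatorname{curl}\varphi)-\int_\Gamma\gamma\,v\cdot\varphi . \tag{7}
$$

By density, (7) holds for all $v,\varphi\in V$.

## 3. The stationary estimate

**Lemma.** *Let $v\in V$ and $f\in L^2$ satisfy $a(v,\varphi)=(f,\varphi)$ for all $\varphi\in V$. Then $v\in W$ and $\|v\|_{H^2}\le C\|f\|$.*

*Proof.* Taking $\varphi=v$ gives $\|v\|_{H^1}\le C\|f\|$. Put $g=f-\lambda v$, so that $a_0(v,\varphi)=(g,\varphi)$ for all $\varphi\in V$.

We solve the Dirichlet problem that the vorticity ought to satisfy. Extend $\gamma\tau$ to a Lipschitz vector field $\beta$ on $\overline\Omega$. By the Riesz representation theorem in $H^1_0$, there is $\zeta\in\beta\cdot v+H^1_0$ with

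$$
(\nabla^\perp\zeta,\nabla^\perp\psi)=-(g,\nabla^\perp\psi)\qquad\text{for all }\psi\in H^1_0, \tag{8}
$$

and $\|\zeta\|_{H^1}\le C(\|g\|+\|v\|_{H^1})\le C\|f\|$.

Let $h\in L^2$ and $\varphi=Kh$. Then $\varphi\in V$, and $\varphi=\nabla^\perp\psi$ with $\psi\in H^1_0$. Using (3), (8) and (7) in turn, we get

$$
(\zeta,h)=-(\nabla^\perp\zeta,\varphi)+\int_\Gamma\zeta\,\varphi\cdot\tau=(g,\varphi)+\int_\Gamma\gamma\,v\cdot\varphi=(\operatorname{curl}v,h).
$$

Thus $\operatorname{curl}v=\zeta$. By (4), $v=K\zeta$ lies in $H^2$ and $\|v\|_{H^2}\le C\|f\|$. Finally, $\zeta=\gamma\,v\cdot\tau$ on $\Gamma$, so $Nv=0$ by (5). ∎

## 4. Proof of the theorem

By (4), $u_0\in V$. By (2),

$$
\int_0^T\|u\|_{L^4}^4\,dt\le C\sup_{[0,T]}\|u\|^2\int_0^T\|u\|_{H^1}^2\,dt<\infty . \tag{9}
$$

We also have $|b(u,u,\varphi)|=|b(u,\varphi,u)|\le\|u\|_{L^4}^2\|\nabla\varphi\|$. So (1) says that $u'\in L^2(0,T;V')$ and that, for almost every $t$,

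$$
\langle u',\varphi\rangle+\nu a(u,\varphi)+b(u,u,\varphi)=\nu\lambda(u,\varphi)\qquad\text{for all }\varphi\in V. \tag{10}
$$

**Step 1: smoothing.** Let $\varepsilon>0$. By the Riesz representation theorem, the equation

$$
(Jf,\varphi)+\varepsilon a(Jf,\varphi)=\langle f,\varphi\rangle\qquad(\varphi\in V)
$$

defines a bounded linear map $J:V'\to V$. Put $v=Ju$ and $w=(u-v)/\varepsilon$. Then

$$
v\in H^1(0,T;V),\qquad w\in C([0,T];H)\cap L^2(0,T;V),\qquad w'\in L^2(0,T;V').
$$

At every time,

$$
u=v+\varepsilon w,\qquad a(v,\varphi)=(w,\varphi)\quad\text{for all }\varphi\in V. \tag{11}
$$

By the lemma, $v\in C([0,T];W)$ and

$$
\|v\|_{H^2}\le C\|w\|. \tag{12}
$$

Define

$$
E=(u,w)=a(v,v)+\varepsilon\|w\|^2,
$$

where the second equality follows from (11). By (T1) and (11), $E$ is absolutely continuous on $[0,T]$, and

$$
E'=2a(v,v')+2\varepsilon\langle w',w\rangle=2(v',w)+2\varepsilon\langle w',w\rangle=2\langle u',w\rangle .
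$$

Since $u_0\in V$, we have $w(0)\in V$. Hence (11) at $t=0$ gives

$$
a(u_0,u_0)=\big[a(v,v)+2\varepsilon\|w\|^2+\varepsilon^2a(w,w)\big]_{t=0}\ \ge\ E(0).
$$

**Step 2: the estimate.** For almost every $t$ we may take $\varphi=w(t)$ in (10). By (11),

$$
a(u,w)=\|w\|^2+\varepsilon a(w,w)\ge\|w\|^2
$$

and

$$
b(u,u,w)=b(u,v,w)+\varepsilon\, b(u,w,w)=b(u,v,w).
$$

By (2) and (12),

$$
\|\nabla v\|_{L^4}\le C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}\le CE^{1/4}\|w\|^{1/2}.
$$

The inequalities of Hölder and Young then give

$$
|b(u,v,w)|\le C\|u\|_{L^4}E^{1/4}\|w\|^{3/2}\le\frac\nu2\|w\|^2+C\nu^{-3}\|u\|_{L^4}^4E .
$$

Thus (10) yields

$$
E'+\nu\|w\|^2\le mE,\qquad m=2\nu\lambda+C\nu^{-3}\|u\|_{L^4}^4 .
$$

The function $m$ does not depend on $\varepsilon$, and it is integrable by (9). By Gronwall's inequality, for all $t\in[0,T]$,

$$
E(t)+\nu\int_0^t\|w\|^2\,ds\le M:=a(u_0,u_0)\exp\Big(\int_0^Tm\,ds\Big). \tag{13}
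$$

**Step 3: conclusion.** Write $v_\varepsilon$ for $v$. By (12) and (13), the family $(v_\varepsilon)$ is bounded in $L^\infty(0,T;V)$ and in the Hilbert space $L^2(0,T;W)$. It converges to $u$ in $C([0,T];H)$ as $\varepsilon\to0$, because

$$
\|u-v_\varepsilon\|^2=\varepsilon^2\|w\|^2\le\varepsilon M .
$$

Its weak-$*$ and weak limit points in these two spaces must therefore equal $u$, and so

$$
u\in L^\infty(0,T;V)\cap L^2(0,T;W).
$$

In particular $u\in L^2(0,T;H^2)$, and $Nu=0$ almost everywhere on $(0,T)\times\Gamma$.

Next, $\|u\cdot\nabla u\|\le\|u\|_{L^4}\|\nabla u\|_{L^4}\le C\|u\|_{H^1}\|u\|_{H^2}$. Hence

$$
F:=\nu\Delta u-u\cdot\nabla u\in L^2(0,T;L^2).
$$

By (10) and (6), $\langle u',\varphi\rangle=(F,\varphi)$ for all $\varphi\in V$. So $u'$ is the orthogonal projection of $F$ onto $H$, and $u'\in L^2(0,T;L^2)$. Finally, (T2) gives $u\in C([0,T];H^1)$. ∎

**Remark (multiply connected domains).** Simple connectivity was used only for the identity $v=K\operatorname{curl}v$. In a general smooth bounded planar domain, $v-K\operatorname{curl}v$ lies in the space of curl-free fields in $H$. This space is finite-dimensional and contained in $C^\infty(\overline\Omega)$ [T, Appendix I; K, §3]. Hence $V\cap H^2$ is still dense in $V$, and $\|v\|_{H^2}\le C(\|\operatorname{curl}v\|_{H^1}+\|v\|)$ whenever $v\in V$ and $\operatorname{curl}v\in H^1$. This suffices for (7) and for the lemma. The theorem therefore holds in every such domain, for every $u_0\in V$.
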